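\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\conv}{conv}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bW}{\mathbb W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
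\newtheorem{example}[theorem]{Example}

\title[Sagbi degenerations of semi-infinite flag varieties]{Sagbi degenerations of semi-infinite Grassmannians and flag varieties in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Pl\"ucker coordinates of a semi-infinite Grassmannian of type A form a sagbi basis for the monomial orders of Sottile--Sturmfels, Feigin--Makhlin--Popkovich and Makhlin. We construct sagbi bases in the fundamental degrees, and hence toric degenerations, for a class of semi-infinite partial flag varieties in every Lie type. The class includes all minuscule and cominuscule Grassmannians and the complete flag varieties of types $A_3$, $B_3$, $D_4$ and $G_2$. The polytopes come from regular representations of affine quivers. We also extend the degenerations given by poset polytopes to all minuscule Grassmannians of types A, D and E. Finally, we show that the sagbi property cannot hold for all flag varieties: for complete flags in $\bC^n$ with $n$ large it fails for every monomial order.
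\end{abstract}

\maketitle

\section*{Introduction}

Let $\fg$ be a simple complex Lie algebra. A set $S$ of nodes of its Dynkin diagram determines a partial flag variety and a semi-infinite version of it. The multi-homogeneous coordinate ring of the latter is
\[\cP_S=\bigoplus_{\la=\sum_{i\in S}\la_i\om_i,\ \la_i\ge0}\bW(\la)^*,\]
where $\bW(\la)^*$ is the restricted dual of a global Weyl module \cite{BF,FM,Ka}. For $\fg=\mathfrak{sl}_n$ this ring is generated by the Pl\"ucker coordinates, i.e.\ the coefficients of the flag minors of a matrix of power series. We look for toric degenerations of $\cP_S$ which are still generated in the fundamental degrees $\om_i$, so that the variety degenerates inside its given embedding.

For $\fg=\mathfrak{sl}_n$ and $S=\{p\}$ the first such degeneration was found by Sottile and Sturmfels \cite{SS}. Feigin, Makhlin and Popkovich \cite{FMP} identified it with the toric variety of the order polytope of an infinite poset $\tilde Q$. Their main theorem gives a second degeneration, corresponding to the interpolating polytope $\Pi_{O,C}(\tilde Q)$ in which $O$ is the diagonal of $\tilde Q$. Makhlin \cite[Theorem D]{Ma} extended this to every $O$ containing the diagonal. Outside type A, straightening laws were obtained for quasi-maps to Lagrangian Grassmannians \cite{Ru} and to the spinor tenfold \cite{Mo}. The problem of constructing toric degenerations of semi-infinite flag varieties is raised in \cite[Section 6]{Fe}.

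We call $S$ \emph{admissible} if, in Bourbaki's numbering, it is contained in one of the following sets, where $p$ is arbitrary.
\[
\begin{array}{llll}
A_{n-1}:\{1,p,n-1\},& B_n:\{1,n-1,n\},& C_n:\{1,n\},\\[2pt]
D_n:\{1,n-2,n-1,n\},& E_n:\{1,2,4,n\},& F_4:\{1,2,4\},& G_2:\{1,2\}.
\end{array}
\]
In types D and E these are the branch node and the three end nodes. Every minuscule or cominuscule node occurs in the list. In types $A_2$, $A_3$, $B_2$, $B_3$, $D_4$ and $G_2$ the set of all nodes is admissible.

\begin{customthm}{A}[cf.\ Theorem~\ref{main1}, Corollary~\ref{bases}]
If $S$ is admissible, then $\cP_S$ has a sagbi basis consisting of bases of the spaces $\bW(\om_i)^*$, $i\in S$. There are lattice polytopes $\Pi_i$ such that the monomials of degree $\la$ in the initial algebra are the integer points of $\sum_i\la_i\Pi_i$. Hence the semi-infinite flag variety degenerates flatly to the toric variety of $\sum_i\Pi_i$.
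\end{customthm}

For a minuscule node in a simply-laced type, $\Pi_i$ is the order polytope of a poset $H$ labeled by the nodes of the affine Dynkin diagram. In type A we have $H=\tilde Q$, and the diagonal consists of the elements labeled $0$. Thus the next theorem includes the toric degenerations of \cite{SS,FMP} and \cite[Theorem D]{Ma}.

\begin{customthm}{B}[cf.\ Theorem~\ref{main2}]
Let $\fg$ be simply-laced and $\om_i$ minuscule. Let $H=O\sqcup C$ be any partition such that $O$ contains the elements labeled $0$. Then the toric variety of $\Pi_{O,C}(H)$ is a sagbi degeneration of the corresponding semi-infinite Grassmannian.
\end{customthm}

The classical Pl\"ucker coordinates form a sagbi basis for every flag variety of type A, so one would expect Theorem A to hold for all $S$. This is false.

\begin{customthm}{C}[cf.\ Theorem~\ref{main3}]
Let $r\ge2$ and $q\ge r+3$. If $n$ is sufficiently large, $\fg=\mathfrak{sl}_n$ and $r,q\in S$, then the Pl\"ucker coordinates are not a sagbi basis of $\cP_S$ for any monomial order. Moreover, the ideal of relations between them has no toric initial ideal.
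\end{customthm}

We do not obtain a complete classification of the sets $S$. In particular, we do not decide the case $q=r+2$, or the non-admissible sets outside type A.

Our approach to Theorem A uses the valuation whose values form the polyhedral realization of a crystal \cite{NZ,FN}, taken for the infinite power of an affine Coxeter element. Section~\ref{crystals} reduces the sagbi property to two conditions on the fundamental degrees. Section~\ref{quivers} verifies them by means of graded modules over a preprojective algebra. The use of graded dimension vectors and of their sums follows Nakajima's monomial crystals \cite{Na} and the product monomial crystals of \cite{KTWWY}; monomial crystals of level zero are studied in \cite{HN}. Theorem B is proved in Section~\ref{posets}, where we twist root vectors by simple reflections as Fujita \cite{Fu} does for finite flag varieties of type A. Section~\ref{obstruction} proves Theorem C and is independent of the others.

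\section{Weyl modules and sagbi degenerations}

Let $\fg=\fn^-\oplus\fh\oplus\fn^+$ have nodes $I$, simple roots $\alpha_j$, simple coroots $h_j$, highest root $\theta$ and Weyl group $W$. Put $\hat I=I\sqcup\{0\}$, $\alpha_0=-\theta$ and $h_0=-\theta^\vee$. Let $s_j\in W$ be the reflection in $\alpha_j$.

The Lie algebra $\fu=\fn^-\oplus t\fg[t]$ is generated by the Chevalley generators $f_j$, $j\in I$, and by $f_0=e_\theta\otimes t$. Its enveloping algebra $U$ is therefore graded by $\bZ^{\hat I}$. An element of degree $d$ has $t$-degree $d_0$ and weight $-\bar d$, where $\bar d=\sum_j d_j\alpha_j$. Throughout the paper weights are elements of $\fh^*$. The vector $\delta\in\bZ^{\hat I}$ is defined by $\delta_0=1$ and $\bar\delta=0$.

For a dominant weight $\la$ the $\fg[t]$-module $\bW(\la)$ is generated by a vector $v_\la$ of weight $\la$ subject to $\fn^+[t]v_\la=0$ and $f_j^{\la_j+1}v_\la=0$ for $j\in I$.

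\begin{lemma}\label{presentation}
$\bW(\la)$ is the quotient of $U$ by the left ideal generated by $t\fn^+[t]$ and the $f_j^{\la_j+1}$, $j\in I$.
\end{lemma}
\begin{proof}
Without the relations $f_j^{\la_j+1}v_\la=0$ the module is $U/U\,t\fn^+[t]$ by the PBW theorem. In this module the vectors $f_j^{\la_j+1}v_\la$ are eigenvectors of $\fh\oplus\fn^+$. Since $\fg[t]=\fu\oplus\fh\oplus\fn^+$, they generate the same submodule over $\fu$ as over $\fg[t]$.
\end{proof}

Thus $\bW(\la)^*$ is a subspace of the restricted dual $U^*$. The product in $\cP_S$ is dual to the maps $\bW(\la+\mu)\to\bW(\la)\otimes\bW(\mu)$ and agrees with the product in $U^*$. The algebra $\cP_S$ is graded by $\la$ and the $t$-degree, with finite-dimensional components. Hilbert series refer to this grading.

Let $\bZ^\infty$ be the group of finitely supported sequences $(a_1,a_2,\dots)$, with basis $e_1,e_2,\dots$. Let $\mathcal R$ be the ring of polynomials in $x_i$, $i\in S$, whose coefficients are arbitrary formal series in $y_1,y_2,\dots$. The \emph{height} of a monomial $M=x^\la y^a$ is $\|M\|=\sum_k2^ka_k$. The initial part $\initial F$ of $F\in\mathcal R$ is the sum of its terms of least height. As usual, a \emph{sagbi basis} of a subalgebra is a generating set whose initial parts generate the span of all initial parts.

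\begin{lemma}\label{flat}
Let $\rho:\cP_S\to\mathcal R$ be a homomorphism and let $\phi_\alpha\in\cP_S$ be homogeneous elements such that $\initial\rho(\phi_\alpha)=\pm M_\alpha$ for monomials $M_\alpha$. Suppose that the algebra $A$ generated by the $M_\alpha$ is graded by $\deg M_\alpha=\deg\phi_\alpha$ and has the same Hilbert series as $\cP_S$. Then $\rho$ is injective and the $\rho(\phi_\alpha)$ are a sagbi basis of its image. There is a $\bC[\tau]$-algebra, free as a module, with fiber $A$ at $0$ and all other fibers isomorphic to $\cP_S$.
\end{lemma}
\begin{proof}
For each monomial $M\in A$ choose a signed product $\phi_M$ of the $\phi_\alpha$ with $\initial\rho(\phi_M)=M$. The $\rho(\phi_M)$ are linearly independent, so the $\phi_M$ are a basis of $\cP_S$ by counting dimensions. This gives the first two claims. The difference $\phi_M\phi_{M'}-\phi_{MM'}$ involves only $\phi_{M''}$ with $\|M''\|>\|MM'\|$. Hence the $\bC[\tau]$-span of the elements $\tau^{-\|M\|}\phi_M$ in $\cP_S[\tau^{\pm1}]$ is the required algebra.
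\end{proof}

\section{Crystals and polytopes}\label{crystals}

Enumerate $\hat I$ as $j_1,\dots,j_m$ and extend this to all $k\in\bZ$ by $j_{k+m}=j_k$. For $a\in\bZ^\infty$ with nonnegative entries let $f^{(a)}=\cdots f_{j_2}^{(a_2)}f_{j_1}^{(a_1)}$ be the product of divided powers. The formula
\[\rho(\phi)=\sum_a\phi(f^{(a)})\,y^a\]
defines an algebra homomorphism on $U^*$. For $a\in\bZ^\infty$ we put $\bar a=\sum_ka_k\alpha_{j_k}$ and
\begin{align*}
\sigma_k(a)&=a_k+\sum_{l>k}\alpha_{j_l}(h_{j_k})a_l,\\
\beta_k(a)&=\sigma_k(a)-\sigma_{k+m}(a)=a_k+a_{k+m}+\sum_{k<l<k+m}\alpha_{j_l}(h_{j_k})a_l .
\end{align*}
Let $\varepsilon_j(a)$ be the maximum of $\sigma_k(a)$ over $k\ge1$ with $j_k=j$. Put $\tilde f_j(a)=a+e_k$, where $k$ is the least such index attaining the maximum. For dominant $\la$ define
\[T^\la_j(a)=\tilde f_j^{\,u}(a),\qquad u=\max\bigl(0,\ \varepsilon_j(a)+(\la-\bar a)(h_j)\bigr).\]

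The next theorem collects the known results that we need.

\begin{theorem}\label{known}
\begin{enumerate}[label=(\alph*)]
\item For every nonzero homogeneous $\phi\in U^*$ the series $\rho(\phi)$ has a lexicographically largest exponent $\nu(\phi)$, where $a_1$ is compared first. The space $\bW(\la)^*$ has a homogeneous basis on which $\nu$ is injective. Denote the set of its values by $\Gamma(\la)$.
\item The maps $T_j^\la$ preserve $\Gamma(\la)$. Every element of $\Gamma(\la)$ is taken by a composition of these maps to some $a$ with $\bar a=0$.
\item The weight space $\bW(\la)_\la$ has Hilbert series $\prod_{i\in I}\prod_{d=1}^{\la_i}(1-t^d)^{-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
On the upper global basis of $U^*$ the map $\nu$ is the Kashiwara embedding $B(\infty)\to\bZ^\infty$, see \cite[Lemma 5.1.1]{K1} and \cite{FN}. Under this embedding the crystal structure is given by the above $\varepsilon_j$ and $\tilde f_j$ \cite{NZ}. The module $\bW(\la)$ is the classical limit of the Demazure submodule $U_q^-v_\la$ of the level zero extremal weight module \cite[Theorem 1.2]{Ka}. The latter has a global basis indexed by the elements of its crystal $B(\la)$ of the form $b\otimes t_\la\otimes u_{-\infty}$, see \cite[Proposition 8.2.2]{K2} and \cite[Section 4]{NS}. This gives (a). By the tensor product rule the operator $\tilde f_j^{\max}$ preserves these elements and acts on them as $T_j^\la$.

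Each component of $B(\la)$ has a strict morphism, preserving weights in $\fh^*$, to a tensor product of finite fundamental crystals with $\la_i$ factors of type $i$ \cite[Theorem 4.16]{BN}. These crystals are simple \cite[Section 5]{K3}, so the extremal elements of the product have weights in $W\la$ \cite[Lemma 1.10]{AK}. In a finite regular crystal of level zero the operators $\tilde f_j^{\max}$ take any element to an extremal one, and then to any element of its Weyl group orbit \cite[Lemma 1.5, dualized]{AK}. This gives (b). For (c) see \cite[Section 6]{CFK}.
\end{proof}

Since $\nu$ is additive on products, $\Gamma(\la)+\Gamma(\mu)\subset\Gamma(\la+\mu)$. We now give a criterion for equality.

\begin{proposition}\label{criterion}
Suppose that for each $i\in S$ we have a subset $\Delta_i\subset\Gamma(\om_i)$ with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item If $a\in\Delta_i$, $k\ge1$ and $\beta_k(a)>0$, then $a-e_k\in\Delta_i$.
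\item There are indices $1\le k_{i,1}<k_{i,2}<\cdots$ with $j_{k_{i,d}}=i$ such that $\Delta_i$ contains $0$ and, for each $d\ge1$, an element $a^{i,d}$ with $\deg f^{(a^{i,d})}=d\delta$ and
\[\beta_k(a^{i,d})=\begin{cases}-1&\text{if }k=k_{i,d},\\0&\text{for all other $k\ge1$ with $j_k\ne0$.}\end{cases}\]
\end{enumerate}
Let $\la=\sum_{i\in S}\la_i\om_i$ and let $\Delta(\la)$ be the Minkowski sum in which $\Delta_i$ is taken $\la_i$ times. Then
\[\Gamma(\la)=\Delta(\la)=\bZ^\infty\cap\sum_{i\in S}\la_i\conv\Delta_i .\]
\end{proposition}
\begin{proof}
We have $\Delta(\la)\subset\Gamma(\la)$. An integer point $a$ of the polytope on the right satisfies $na\in\Delta(n\la)$ for some $n\ge1$. It therefore suffices to prove that
\begin{equation}\label{saturation}
a\in\bZ^\infty\ \text{ and }\ na\in\Gamma(n\la)\quad\Longrightarrow\quad a\in\Delta(\la).
\end{equation}

Suppose first that $\bar a=0$. The set $\Delta(n\la)$ contains the sums $\sum c_{i,d}a^{i,d}$ with integers $c_{i,d}\ge0$ such that $\sum_dc_{i,d}\le n\la_i$. The coefficient $c_{i,d}$ is the value of $-\beta_{k_{i,d}}$ on the sum, so these sums are distinct. By Theorem~\ref{known}(c) they are all the elements $a'\in\Gamma(n\la)$ with $\bar a'=0$. Thus $na$ is one of them. Its coefficients $-\beta_{k_{i,d}}(na)$ are divisible by $n$, and so $a\in\Delta(\la)$.

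For general $a$ we use the identity $\tilde f_j^{\,n}(na)=n\tilde f_j(a)$. To check it, let $\tilde f_j(a)=a+e_k$. Adding $e_k$ raises $\sigma_k$ by $1$, raises $\sigma_{k-m},\sigma_{k-2m},\dots$ by $2$, and leaves $\sigma_{k+m},\sigma_{k+2m},\dots$ unchanged. At $na$ the earlier values are smaller than $\sigma_k$ by at least $n$, so the first $n$ steps all take place at $k$. It follows that $T_j^{n\la}(na)=nT_j^\la(a)$. By Theorem~\ref{known}(b) and the previous paragraph, some sequence of operators $\tilde f_j$ takes $a$ into $\Delta(\la)$.

Finally, $\Delta(\la)$ inherits (P1): if the linear form $\beta_k$ is positive on a sum, it is positive on a summand. Whenever $\tilde f_j(a')=a'+e_k$, we have $\beta_k(a')\ge0$ and hence $\beta_k(a'+e_k)>0$. So $\tilde f_j(a')\in\Delta(\la)$ implies $a'\in\Delta(\la)$, and \eqref{saturation} follows.
\end{proof}

\section{Degenerations from affine quivers}\label{quivers}

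In the first two subsections $\fg$ is simply-laced, and $(\alpha_j,\alpha_j)=2$.

\subsection{The module of a regular representation}

Orient the affine Dynkin diagram so that arrows go from $j_l$ to $j_k$ for $1\le k<l\le m$. Let $\langle d,d'\rangle=\sum_jd_jd'_j-\sum_{j\to j'}d_jd'_{j'}$ be the Euler form of this quiver. Define a weight $\xi$ by $(\xi,\bar d)=\langle d,\delta\rangle$. We recall three facts about tame quivers \cite{DR}.
\begin{itemize}
\item A simple regular representation $R$ satisfies $\langle\dim R,\delta\rangle=\langle\delta,\dim R\rangle=0$. Its proper nonzero subrepresentations $R'$ satisfy $\langle\dim R',\delta\rangle>0$.
\item The Coxeter functor permutes the simple regular representations. Each orbit is finite and its dimension vectors sum to $\delta$. Orbits of size $1$ exist.
\item The roots of $\fg$ orthogonal to $\xi$ form a root system of rank $|I|-1$. It has one component of type $A_{r-1}$ for each orbit of size $r\ge2$. This component is spanned by the roots $\overline{\dim R}$ with $R$ in the orbit.
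\end{itemize}
By the last fact the dominant conjugate of $\xi$ is a multiple of a fundamental weight $\om_b$. It equals $\om_b$, since $\langle d,\delta\rangle=1$ for the dimension vector $d$ of the projective representation at $0$. In types D and E there are three orbits of size at least $2$, so $b$ is the branch node. In type $A_{n-1}$ we have $b\in\{p,n-p\}$, where $p$ is the number of clockwise arrows. In view of the diagram automorphism, a suitable enumeration of $\hat I$ gives any prescribed $b$.

We call the components of $I\setminus\{b\}$ \emph{arms}. The \emph{end} of an arm is its node farthest from $b$.

\begin{definition}
A \emph{graded module} $N$ consists of finite-dimensional spaces $N_k$, $k\in\bZ$, and of a map $N_l\to N_k$ for every $k<l<k+m$ and every edge joining $j_k$ to $j_l$. We require that
\begin{equation}\label{mesh}
N_{k+m}\longrightarrow\bigoplus N_l\longrightarrow N_k
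\end{equation}
be a complex for each $k$. Here the sum is over the edges at $j_k$, and a summand enters the second map with sign $+$ or $-$ according as its arrow in the quiver points to or from $j_k$.
\end{definition}

Placing $N_k$ at the vertex $j_k$ makes $N$ a module over the preprojective algebra. We write $\dim N$ for the sequence $(\dim N_k)$ and $\beta_k(N)$ for $\beta_k(\dim N)$. The latter is the Euler characteristic of \eqref{mesh}. The spaces with indices at most $k$ form a submodule $N_{\le k}$.

Fix a simple regular $R$ whose orbit has size $r$, and let $N_1,\dots,N_m$ be its spaces. Define $N_{m+1},N_{m+2},\dots$ successively as kernels in \eqref{mesh}, and $N_0,N_{-1},\dots$ as cokernels. Up to signs of arrows these steps are reflection functors. Since $R$ is regular, all the sequences \eqref{mesh} are short exact. Each \emph{slice} $R_u=(N_{um+1},\dots,N_{um+m})$ is simple regular, and the dimension vectors of $r$ consecutive slices sum to $\delta$.

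Call a graded submodule $M\subset N$ \emph{bounded} if $N_{\le-k}\subset M\subset N_{\le k}$ for some $k$. Define $\mu_R$ by $(\mu_R,\bar d)=\langle d,\dim R\rangle$, and define the \emph{weight} of $M$ by
\[\mu(M)=\mu_R-\sum_k\bigl(\dim M_k-\dim(N_{\le0})_k\bigr)\alpha_{j_k}.\]
Let $\Omega$ be the set of these weights. We have
\begin{equation}\label{weightformula}
\mu(M)(h_j)=-\sum_{k\in\bZ,\ j_k=j}\beta_k(M).
\end{equation}
Indeed, let $M=N_{\le0}$ and $j=j_k$ with $1\le k\le m$. By exactness only $\beta_{k-m}$ contributes, and $-\beta_{k-m}(M)=\dim R_j-\sum_{j\to j'}\dim R_{j'}=\mu_R(h_j)$. Both sides of \eqref{weightformula} change in the same way when one coordinate of $\dim M$ changes.

The same computation gives $\mu(N_{\le um})=\mu_{R_u}$ and $\mu(N_{\le k-1})(h_{j_k})=\dim N_k$. Hence $\mu(N_{\le k})=s_{j_k}\mu(N_{\le k-1})$, and all truncations have weights in $W\mu_R$.

Let $E_jM$ and $F_jM$ be the smallest and the largest graded submodules of $N$ which agree with $M$ away from the vertex $j$. They are bounded and depend monotonically on $M$. Every graded subspace between them is a submodule. For $j_k=j$ the exactness of \eqref{mesh} gives an exact sequence $0\to(F_jM)_{k+m}\to\bigoplus M_l\to(E_jM)_k\to0$. Therefore
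\begin{equation}\label{topsocle}
-\beta_k(M)=\dim(F_jM/M)_{k+m}-\dim(M/E_jM)_k .
\end{equation}
Summing over $k$ we get $\mu(M)(h_j)=\dim F_jM/M-\dim M/E_jM$, where the dimensions are total ones. So some submodule between $E_jM$ and $F_jM$ has weight $s_j\mu(M)$. Thus $\Omega$ is $W$-invariant.

\begin{lemma}\label{weights}
The dominant conjugate of $\mu_R$ is $\om_i$, where $i=b$ if $r=1$, and $i$ is the end of the arm corresponding to the orbit of $R$ if $r\ge2$. Moreover, $\om_i+\gamma\notin\Omega$ for every positive root $\gamma$.
\end{lemma}
\begin{proof}
Let $d_u$ be the dimension vector of the subrepresentation cut out by $M$ in $R_u$. Then
\[(\xi,\mu(M))=(\xi,\mu_R)-\sum_u\langle d_u,\delta\rangle\le(\xi,\mu_R).\]
If equality holds, each of these subrepresentations is $0$ or $R_u$. A full slice generates all the earlier ones by exactness of \eqref{mesh}. So $M$ is then a truncation and $\mu(M)\in W\mu_R$.

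Choose $w\in W$ such that $w\xi=\om_b$ and $\la=w\mu_R$ is nonnegative on all $h_j$ with $j\in I\setminus\{b\}$. The maximum of $(\om_b,\cdot)$ on $\Omega$ is attained at $\la$, and only at elements of $W\la$. Comparing $\la$ with $s_b\la$ shows that $\la$ is dominant. For a positive root $\gamma$ the weight $\la+\gamma$ is longer than $\la$, while $(\om_b,\la+\gamma)\ge(\om_b,\la)$. Hence $\la+\gamma\notin\Omega$.

If $r=1$, then $\mu_R=\xi$ and $\la=\om_b$. Let $r\ge2$. The weights $\mu_{R_0},\dots,\mu_{R_{r-1}}$ sum to $\xi$ and have equal products with $\xi$. So $(\la,\om_b)=(\om_b,\om_b)/r$. Since $\langle\dim R,\dim R\rangle=1$, we have $\la_j>0$ for some $j$ on the arm corresponding to $R$, which has $r-1$ nodes. The coefficients of $\om_b$ in the basis of simple roots grow linearly along this arm. Thus $(\om_j,\om_b)=\frac ur(\om_b,\om_b)$ if $j$ is the $u$th node from the end. All products $(\om_{j'},\om_b)$ are positive, so $u=1$ and $\la=\om_j$.
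\end{proof}

\subsection{Submodules and their functions}

Let $\mu\in W\om_i$ and let $\gamma$ be a root with $(\mu,\gamma)\ge0$. Then $\mu+\gamma$ is conjugate to the sum of $\om_i$ and a positive root, so it is not in $\Omega$. For a bounded $M$ of weight $\mu$ this has two consequences.
\begin{itemize}
\item If $\mu(h_j)\ge0$, then $E_jM=M$ and $F_jM$ has weight $s_j\mu$.
\item If $\mu(h_j)\le0$, then $F_jM=M$ and $E_jM$ has weight $s_j\mu$.
\end{itemize}
The submodules $N_{\le drm}$, $d\ge0$, all have weight $\mu_R$. Applying one and the same sequence of operations $E_j$ and $F_j$ to them, we obtain submodules
\[M^0\subset M^1\subset M^2\subset\cdots\]
of weight $\om_i$. Each operation changes their total dimensions by the same amount, so $M^d/M^0$ has ungraded dimension vector $d\delta$.

We have $F_0M^d=M^d$, and $E_jM^d=M^d$ for $j\in I$. By \eqref{weightformula} and \eqref{topsocle} the socle of $N/M^d$ is one-dimensional and lies at an index $l_d$ with $j_{l_d}=i$. Furthermore,
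\begin{equation}\label{betatop}
\beta_{l_d-m}(M^d)=-1,\qquad \beta_k(M^d)=0\ \text{ for all other $k$ with $j_k\ne0$}.
\end{equation}
The lowest nonzero space of any graded submodule of $N/M^d$ lies in the socle. Hence $N/M^d$ vanishes below $l_d$, is one-dimensional at $l_d$, and has its socle inside $M^{d+1}/M^d$. It follows that $l_{d+1}>l_d$.

Shift all indices by a multiple of $m$ so that $1\le l_0\le m$, and put $L=N/M^0$. Then $L_k=0$ for $k\le0$, and the maps $L_{k+m}\to\bigoplus L_l$ are injective for $k\ge1$.

\begin{definition}
Let $\Delta_i\subset\bZ^\infty$ be the set of the vectors $\dim X$, where $X$ runs over the finite-dimensional graded submodules of $L$. Put $\Pi_i=\conv\Delta_i$.
\end{definition}

Say that a homogeneous $\phi\in U^*$ is \emph{pointed at} $a$ if $y^a$ occurs in $\rho(\phi)$ with coefficient $1$ and every exponent $a'$ in $\rho(\phi)$ satisfies $a'_1+\dots+a'_k\le a_1+\dots+a_k$ for all $k$. All these exponents have the same total sum. Hence $\nu(\phi)=a$ and $\initial\rho(\phi)=y^a$.

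\begin{proposition}\label{deltai}
The set $\Delta_i$ satisfies (P1) and (P2). For every $a\in\Delta_i$ there is an element of $\bW(\om_i)^*$ pointed at $a$. In particular, $\Delta_i\subset\Gamma(\om_i)$.
\end{proposition}
\begin{proof}
Let $X\subset L$ and $\beta_k(X)>0$ with $k\ge1$. In the complex $X_{k+m}\to\bigoplus X_l\to X_k$ the first map is injective, so the second is not surjective. Replacing $X_k$ by a hyperplane containing the image gives a submodule. This proves (P1). Property (P2) follows from \eqref{betatop} with $a^{i,d}=\dim M^d/M^0$ and $k_{i,d}=l_d-m$.

Regard $X$ as an ungraded nilpotent module over the preprojective algebra. By Lusztig's construction (\cite[Section 12]{Lu}, see also \cite{GLS}) it defines a homogeneous $\varphi_X\in U^*$ with the following property. For any $i_1,\dots,i_u\in\hat I$ the value $\varphi_X(f_{i_u}^{(a_u)}\cdots f_{i_1}^{(a_1)})$ is the Euler characteristic of the variety of chains of submodules $0=X^0\subset\dots\subset X^u=X$ in which $X^k/X^{k-1}$ has dimension $a_k$ and is supported at $i_k$.

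For the word $j_1,j_2,\dots$ every such chain satisfies
\begin{equation}\label{chain}
X^k\subset X_{\le k}.
\end{equation}
Indeed, by induction all arrows map a vector of $X^k$ at the vertex $j_k$ into $X_{\le k-1}$. Its components in $X_{k+m},X_{k+2m},\dots$ are therefore killed by all arrows, and so they vanish. Thus $\varphi_X$ is pointed at $\dim X$, the only chain for this exponent being $X^k=X_{\le k}$.

It remains to show that $\varphi_X\in\bW(\om_i)^*$. Suppose that $\varphi_X(Ug)\ne0$ for some $g\in U$ of degree $d$. Then $X$ has an ungraded submodule with dimension vector $d$. Its associated graded space for the filtration $X_{\le k}$ is a graded submodule, because each arrow shifts the indices by a constant. Hence $\om_i-\bar d\in\Omega$. For a root vector $g\in t\fn^+[t]$ this weight is $\om_i+\gamma$ with $\gamma>0$. For $g=f_j^{\om_i(h_j)+1}$ it is $s_j(\om_i+\alpha_j)$. Both are excluded by Lemma~\ref{weights}, and Lemma~\ref{presentation} completes the proof.
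\end{proof}

\subsection{The degeneration}

We first extend Proposition~\ref{deltai} to the remaining types. If $\fg$ has type $B_n$, $C_n$, $F_4$ or $G_2$, it is the fixed subalgebra of a diagram automorphism of an algebra $\fg'$ of type $D_{n+1}$, $A_{2n-1}$, $E_6$ or $D_4$ respectively. (We treat $B_2$ as $C_2$.) The nodes $j\in\hat I$ are orbits of affine nodes of $\fg'$, the node $0$ being fixed. We have $f_j=\sum_{j'\in j}f_{j'}$ with commuting summands, and $h_j=\sum_{j'\in j}h_{j'}$.

Enumerate the affine nodes of $\fg'$ by replacing each $j_k$ with a block listing its orbit. For $A_{2n-1}$ the resulting orientation is symmetric, so $b=n$. In every case the maximal admissible set of $\fg$ consists of the orbits of $b$ and of the ends of the arms. For such an orbit $i$ choose $i'\in i$ and put
\[\Delta_i=\pi(\Delta_{i'}),\qquad\Pi_i=\conv\Delta_i,\]
where $\pi:\bZ^\infty\to\bZ^\infty$ sums the coordinates in each block.

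\begin{lemma}\label{folding}
Proposition~\ref{deltai} holds for these sets $\Delta_i$.
\end{lemma}
\begin{proof}
The form $\beta_k\circ\pi$ is the sum of the forms $\beta_{k'}$ over the $k$th block. So (P1) and (P2) pass from $\Delta_{i'}$ to $\Delta_i$.

The generator of $\bW(\om_{i'})$ satisfies the defining relations of $\bW(\om_i)$. Hence $\varphi_X$ restricts to an element of $\bW(\om_i)^*$. The series of the restriction is obtained from $\rho(\varphi_X)$ by applying $\pi$ to the exponents. If a chain with exponent $a$ has $\pi(a)=\pi(\dim X)$, then \eqref{chain} is an equality at the end of each block. The letters in a block are distinct, so $a=\dim X$. Thus the restriction is pointed at $\pi(\dim X)$.
\end{proof}

\begin{theorem}\label{main1}
Let $S$ be admissible. In type A choose the enumeration of $\hat I$ so that $S\subset\{1,b,n-1\}$, and in the other types choose it arbitrarily. Embed $\cP_S$ into $\mathcal R$ by sending $\phi\in\bW(\la)^*$ to $x^\la\rho(\phi)$. For each $i\in S$ and $a\in\Delta_i$ choose $\phi_{i,a}\in\bW(\om_i)^*$ pointed at $a$. Then the $\phi_{i,a}$ form a sagbi basis. The initial algebra is spanned by the monomials
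\[x^\la y^a,\qquad a\in\bZ^\infty\cap\sum_{i\in S}\la_i\Pi_i,\]
and it is a flat degeneration of $\cP_S$.
\end{theorem}
\begin{proof}
By Proposition~\ref{deltai} and Lemma~\ref{folding} we may apply Proposition~\ref{criterion}. It shows that the algebra generated by the $x_iy^a$, $a\in\Delta_i$, is spanned by the listed monomials, and that their exponents in degree $\la$ form the set $\Gamma(\la)$. By Theorem~\ref{known}(a) this algebra has the Hilbert series of $\cP_S$. Now apply Lemma~\ref{flat}.
\end{proof}

\begin{corollary}\label{bases}
Let the support of $\la$ be admissible. Write each integer point $a$ of $\sum\la_i\Pi_i$ as a sum with $\la_i$ summands from $\Delta_i$. The corresponding products of the sagbi generators form a basis of $\bW(\la)^*$, and the vectors $f^{(a)}v_\la$ form a basis of $\bW(\la)$.
\end{corollary}
\begin{proof}
The first basis is the one in the proof of Lemma~\ref{flat}. A product of pointed elements is pointed, so the pairing between the two families is unitriangular.
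\end{proof}

\begin{example}
In type $D_4$ list the branch node first and let $R$ be given by four distinct lines in a plane. Then $N$ consists of planes alternating with layers of four lines. Up to shift there are $16$ dimension vectors of bounded submodules which meet each plane in $0$ or in the whole plane. Every other bounded submodule meets exactly one plane in a line. A general line gives one dimension vector, and each of the four special lines gives three. The total of $29$ agrees with the decomposition $\bW(\om_2)\simeq(\fg\oplus\bC)\otimes\bC[t]$ of $\fg$-modules. Folding leaves $22=21+1$ vectors in type $B_3$ and $15=14+1$ in type $G_2$.
\end{example}

\section{Minuscule Grassmannians and poset polytopes}\label{posets}

Let $\fg$ be simply-laced and let $V$ be its minuscule representation with highest weight $\om_i$, so that $\bW(\om_i)=V[t]$. The weight basis of $V[t^{\pm1}]$ is indexed by the proper ideals of a full heap \cite{Gr}. Let $(H,\prec)$ be the complement of the ideal corresponding to $v_{\om_i}$. This poset has finite principal ideals and a labeling $c:H\to\hat I$ with the following properties.
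\begin{itemize}
\item Elements with equal or adjacent labels are comparable. The two elements of a covering relation have adjacent labels.
\item $V[t]$ has a basis $v_J$ indexed by the finite order ideals $J\subset H$. Up to sign, $f_j$ adds to $J$ an element labeled $j$ if the result is an ideal, and gives $0$ otherwise.
\item For $j\in I$ the standard lift $\dot s_j$ of $s_j$ acts, up to sign, by adding or removing an element labeled $j$ when this is possible, and fixes $J$ otherwise.
\end{itemize}
In type A this is the poset $\tilde Q$ of \cite{FMP}, with $q_{k,l}$ labeled $l-k$.

The exponent $\nu(v_J^*)$ is found by reading $j_1,j_2,\dots$ and adding an element of $J$ with the current label whenever possible. The step at which a given element is added does not depend on $J$, and different elements are added at different steps. Therefore $\Pi_i$ is the order polytope of $H$.

For a partition $H=O\sqcup C$ let $\chi(J)$ be the indicator vector of $(J\cap O)\cup(C\cap\max J)$. The interpolating polytope $\Pi_{O,C}(H)$ is the convex hull of the $\chi(J)$, and its toric ring is generated by the $x_iy^{\chi(J)}$. The products over weakly increasing chains of ideals form a basis of this ring \cite[Section 2]{FMP}.

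Assume that $c^{-1}(0)\subset O$. Identify $H$ with $\{1,2,\dots\}$ by a linear extension. Put $w_0=1$, $w_k=w_{k-1}$ for $k\in O$, and $w_k=\dot s_{c(k)}w_{k-1}$ for $k\in C$. Let $g_k=\mathrm{Ad}(w_{k-1}^{-1})f_{c(k)}\in\fg[t]$. We get a homomorphism $\rho_{O,C}:\cP_{\{i\}}\to\mathcal R$ given on $\bW(\la)^*$ by
\[\rho_{O,C}(\phi)=x^\la\sum_a\phi\bigl(\cdots g_2^{(a_2)}g_1^{(a_1)}v_\la\bigr)\,y^a .\]

\begin{theorem}\label{main2}
The map $\rho_{O,C}$ is injective and the Pl\"ucker coordinates $v_J^*$ give a sagbi basis of its image. The initial algebra is the toric ring of $\Pi_{O,C}(H)$, which is therefore a flat degeneration of $\cP_{\{i\}}$.
\end{theorem}
\begin{proof}
Give $y_k$ the $t$-degree $1$ if $c(k)=0$ and the $t$-degree $0$ otherwise. Then $\rho_{O,C}$ is graded. Since $c^{-1}(0)\subset O$, the basis of chains shows that the toric ring has the same Hilbert series as for the order polytope. By Theorem~\ref{main1} this is the Hilbert series of $\cP_{\{i\}}$. In view of Lemma~\ref{flat}, it suffices to show that each $x_iy^{\chi(J)}$ is, up to sign, the initial part of some Pl\"ucker coordinate.

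Let $\cJ_k$ be the set of ideals in $[1,k]$. For $J\in\cJ_k$ put $A=C\cap\min([1,k]\setminus J)$ and let $\chi_k(J)$ be the indicator vector of $(J\cap O)\cup A$. The map $\chi_k$ is injective, because the complement of $J$ in $[1,k]$ is the filter generated by $A$ and $(O\cap[1,k])\setminus J$. Also $\chi_k(J)=\chi(J')$, where $J'$ is the ideal generated by $(J\cap O)\cup A$. By counting, $\chi_k(\cJ_k)=\chi(\cJ_k)$.

Put $u_k=w_k\exp(y_kg_k)\cdots\exp(y_1g_1)v_\varnothing$. With $j=c(k)$ we have
\[u_k=(1+y_kf_j)u_{k-1}\ \text{ for }k\in O,\qquad u_k=\dot s_j(1+y_kf_j)u_{k-1}\ \text{ for }k\in C.\]
For $l>k$ let $\cJ_k(l)$ consist of those $J\in\cJ_k$ which contain every $h\in[1,k]$ with $h\prec l$. We prove by induction:

\smallskip
\emph{The vector $u_k$ is a combination of the $v_J$ with $J\in\cJ_k$. The coefficient of $v_J$ has initial part $\pm y^{\chi_k(\pi_kJ)}$, where $\pi_k$ is a permutation of $\cJ_k$ preserving all the sets $\cJ_k(l)$.}
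\smallskip

This is clear for $k=0$. The ideals in $\cJ_k\setminus\cJ_{k-1}$ are the $J\cup\{k\}$ with $J\in\cJ_{k-1}(k)$. Extend $\pi_{k-1}$ to a permutation $\pi$ of $\cJ_k$ by $\pi(J\cup\{k\})=\pi_{k-1}(J)\cup\{k\}$. It preserves the sets $\cJ_k(l)$. All monomials in $u_{k-1}$ are squarefree, so they have smaller height than $y_k$. Hence the coefficient of $v_J$ in $(1+y_kf_j)u_{k-1}$ has initial exponent $\chi_{k-1}(\pi J\setminus\{k\})$, plus $e_k$ if $k\in J$. For $k\in O$ this is $\chi_k(\pi J)$, and we take $\pi_k=\pi$.

For $k\in C$ this exponent is $\chi_k(\kappa\pi J)$, where the involution $\kappa$ adds or removes $k$ when possible. The reflection $s_j$ preserves $\cJ_k$, since the next element labeled $j$ after $k$ does not cover $k$. So we take $\pi_k=\kappa\pi s_j$, and must check that it preserves $\cJ_k(l)$.

Let $D=\{h\in[1,k]:h\prec l\}$. No element $h\ne k$ labeled $j$ is maximal in $D$. Otherwise $h$ is covered by some $l'\preceq l$ with $l'>k$. The label of $l'$ is adjacent to $j$, so $h\prec k\prec l'$, a contradiction. Consequently, if $k\notin D$, each of $s_j$, $\pi$ and $\kappa$ preserves $\cJ_k(l)$. If $k\in D$, then $s_j$ removes $k$ and maps $\cJ_k(l)$ into $\cJ_{k-1}(l)$. This set is preserved by $\pi$, and $\kappa$ adds $k$ back. The induction is complete.

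The element $w_k$ permutes the basis of $V[t]$ up to signs. Thus the coefficients of $u_k$ are the series $\pm x_i^{-1}\rho_{O,C}(v_J^*)$ with $y_{k+1},y_{k+2},\dots$ set to zero. The discarded monomials have larger height than every squarefree monomial in $y_1,\dots,y_k$. So each element of $\chi(\cJ_k)$ is the initial exponent of a Pl\"ucker coordinate, as required.
\end{proof}

\section{An obstruction for general flag varieties}\label{obstruction}

Let $\fg=\mathfrak{sl}_n$ and let $Z(t)$ be a matrix of generic power series. For $A\subset[1,n]$ let $D_A^{(k)}$ be the coefficient of $t^k$ in the minor on the first $|A|$ rows and the columns $A$. The algebra $\cP_S$ is generated by the $D_A^{(k)}$ with $|A|\in S$ \cite{FM}. In this section a \emph{component} of $\cP_S$ is one for the grading by $\la$, weight and $t$-degree.

\begin{definition}
A valuation on the $\bC$-algebra $\cP_S$ with values in a totally ordered abelian group is \emph{toric} if, in each component, the number of values taken by monomials in the $D_A^{(k)}$ equals the dimension.
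\end{definition}

If the $D_A^{(k)}$ form a sagbi basis for a monomial order, their initial exponents give a toric valuation. A toric (prime binomial) initial ideal also gives one. In that case the associated graded algebra is a semigroup algebra without zero divisors, and one refines the filtration by ordering the semigroup. Theorem C is therefore a consequence of the following statement.

\begin{theorem}\label{main3}
Let $r\ge2$ and $q\ge r+3$. For all sufficiently large $n$, no algebra $\cP_S$ with $r,q\in S$ has a toric valuation.
\end{theorem}

\subsection{Order-invariant values}

A quadratic component is spanned by the products $D_A^{(l)}D_B^{(d-l)}$ with the sizes $|A|\le|B|$, the sets $A\cap B$ and $A\cup B$, and the number $d$ fixed. We need three cases of the semi-infinite Pl\"ucker relations \cite{FM}.
\begin{enumerate}[label=(R\arabic*),start=0]
\item If $|A|=|B|$ and $|A\setminus B|=1$, the products are linearly independent.
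\item If $|A|=|B|$ and $|A\setminus B|=2$, they satisfy exactly one relation.
\item If $|A|<|B|$ and $|A\setminus B|=1$, they satisfy exactly one relation.
\end{enumerate}
The relation is the coefficient of $t^d$ in a classical Pl\"ucker relation, so it involves all the products. Hence a toric valuation takes distinct values in case (R0). In the other two cases exactly one pair of products has equal values, and this value is the least one. We call this equality the \emph{tie} of the component.

Suppose that toric valuations exist for infinitely many $n$. Fix $r-2$ columns, use only the minors containing them, and omit these columns from the notation. After replacing $q$ with $q-r+2\ge5$, we have values $w^l(A)$ for $|A|=2$ and $X^k(B)$ for $|B|=q$ with the properties just listed.

Take finitely many integer linear forms in these values, with indices given by variables $a_1<\dots<a_u$. By Ramsey's theorem there are arbitrarily large sets of indices on which each form has constant sign ($+$, $-$ or $0$). By compactness we obtain values $w^l(A)$ and $X^k(B)$ in an ordered abelian group, now for $A,B\subset\bQ$ and all $l,k\ge0$. They have the listed properties and are \emph{order-invariant}: the sign of any integer linear form depends only on the relative order of its indices.

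In particular, an equality stays true when one index is moved without passing any other. By \emph{varying} an index we mean subtracting the two equalities.

A \emph{row} is a function from $\bQ$ to the value group, taken modulo constants. We say that slot $s$ of $X^k$ \emph{has row} $\eta$ if $X^k(a_1<\dots<a_q)-\eta(a_s)$ does not depend on $a_s$, and likewise for $w^l$. A slot has at most one row. By (R0),
\begin{equation}\label{once}
\text{a row occurs in a given slot for at most one superscript.}
\end{equation}
We call $w^l$ or $X^k$ \emph{additive} if all its slots have rows. Equivalently, all its mixed second differences vanish.

\begin{lemma}\label{pairs}
Every $w^l$ is additive. There is $\eps=\pm1$ such that the first row of $w^l$ is the second row of $w^{l+\eps}$ whenever $l,l+\eps\ge0$.
\end{lemma}
\begin{proof}
Consider the tie of type (R1) in degree $d$ on four indices, written $1<2<3<4$. Its two sides correspond to different partitions into pairs, since otherwise varying $1$ contradicts \eqref{once}. Varying both indices of any one of the four pairs shows that all the $w^l$ in the tie are additive.

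Varying $1$ shows that the factor containing $1$ has the same superscript $l$ on both sides. Put $k=d-l$. There are three cases.
\begin{itemize}
\item For the partitions $12|34$ and $14|23$, varying $4$ gives $k=l$. By additivity $13|24$ then has the same value, which is impossible.
\item For $13|24$ and $14|23$, varying $3$ gives $k=l$.
\item For $13|24$ and $12|34$, varying $2$ shows that the first row of $w^k$ is the second row of $w^l$.
\end{itemize}
So in each degree the function $w^l(13)+w^k(24)$ has a unique minimizing pair $(l,k)$, and this pair occurs in the tie. If $w^l$ is additive, the pair in degree $2l$ is $(l,l)$. By \eqref{once} a number occurs at most once as the first entry, and at most once as the second entry, of a pair with $l\ne k$. Thus it occurs at most four times in all.

The $4L+2$ entries of the pairs in degrees $0,\dots,2L$ sum to $2L^2+L$. If some $l_0\le L$ never occurred, their sum would be at least $4(0+1+\dots+L-l_0)=2L^2+2L-4l_0$. This fails for large $L$. Hence every $w^l$ is additive.

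Put $u_l=w^{l+1}(13)-w^l(13)$ and $v_l=w^{l+1}(24)-w^l(24)$. Minimality of $(l+1,l+1)$ gives $u_l<v_{l+1}$ and $v_l<u_{l+1}$. So $u_l<v_k$ when $k-l$ is odd and positive. If $k-l\ge3$ is odd, then $u_l+u_{l+1}<v_{k-2}+v_{k-1}$, and $(l+2,k-2)$ gives a smaller value than $(l,k)$. By symmetry $|k-l|=1$ in every odd degree. The sign of $l-k$ is the same in consecutive odd degrees, since otherwise a number would occur twice in the same position. This sign is $\eps$.
\end{proof}

Reversing the order of $\bQ$ if necessary, we assume that $w^l$ has first row $\eta_l$ and second row $\eta_{l-1}$. The $\eta_l$ are distinct by \eqref{once}.

The proof of the lemma also applies to $X^k$ as a function of slots $s$ and $s+1$, with the other indices fixed. It gives a sign $\eps_s$, which by order-invariance does not depend on those indices. Mixed differences of $X^k$ in adjacent slots vanish. A mixed difference in slots $s$ and $s'>s+1$ equals one of $X^{k+\eps_s}$ in slots $s+1$ and $s'$. By induction $X^k$ is additive for $k\ge q$. For $k>q$ we obtain:
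\begin{equation}\label{move}
\text{slot $s$ of $X^k$ and slot $s+1$ of $X^{k+\eps_s}$ have the same row.}
\end{equation}

\subsection{The mixed relations}

\begin{proof}[Proof of Theorem~\ref{main3}]
Fix $K=\{a_0<\dots<a_q\}$. The components of type (R2) with $A\cup B=K$ are given by pairs $(d,\gamma)$, where $d$ is the degree and $c=a_\gamma$ is the repeated index. Give this component the number $d(q+1)+\gamma$. Its tie has the form
\begin{equation}\label{tie}
w^l(\{a,c\})+X^k(K\setminus a)=w^{l'}(\{b,c\})+X^{k'}(K\setminus b),
\end{equation}
where $a,b\in K\setminus c$ and $l+k=l'+k'=d$. If $a=b$, varying $a$ contradicts \eqref{once}. So we take $a<b$.

\emph{Step 1: all four superscripts in \eqref{tie} tend to infinity with $d$.} Varying $a$ shows that $X^{k'}$ has a row of $w^l$. By \eqref{once}, along any sequence of ties $l$ is bounded if and only if $k'$ is. If they are bounded and $d\to\infty$, then $k\to\infty$. Varying an index in $K\setminus\{a,b,c\}$ then shows that $X^{k'}$ has a row of $X^k$ for infinitely many $k$, contrary to \eqref{once}. The same argument applies to $l'$ and $k$.

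\emph{Step 2: incidences give disjoint intervals.} Call $(l,k,s)$ with $l\ge0$ an \emph{incidence} if slot $s$ of $X^k$ has row $\eta_l$. An incidence produces an equality \eqref{tie} with $a=a_{s-1}$, $b=a_s$ and $k'=k$. This happens in the components $(k+l,\gamma)$ with $\gamma>s$, through the first slot of $w^l$. It also happens in the components $(k+l+1,\gamma)$ with $\gamma<s-1$, through the second slot of $w^{l+1}$. The numbers of these components form the interval
\[(k+l)(q+1)+s+[1,q-1].\]
Each component has only one tie, so different incidences have disjoint intervals.

By Step 1 there are incidences with arbitrarily large superscripts. By \eqref{move} such an incidence belongs to a \emph{run} of incidences $(l_*,k_s,s)$, $1\le s\le q$, with $k_{s+1}=k_s+\eps_s$. If $\eps_s\ne\eps_{s+1}$, the intervals for $s$ and $s+2$ overlap. So all the $\eps_s$ equal one sign $\eps$.

Consecutive intervals of the run are separated by gaps of three numbers if $\eps=1$, and of one number if $\eps=-1$. Every interval has $q-1\ge4$ elements. Therefore an interval which meets the convex hull of the run belongs to the run.

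The gap between the intervals for $s=1$ and $s=2$ contains the component $(d,1)$, where $d=l_*+k_1+1$ if $\eps=1$ and $d=l_*+k_1$ if $\eps=-1$. In both cases $(d,3)$ lies in an interval of the run. We choose the run so that $d$ is large.

\emph{Step 3: the component $(d,1)$ has no tie.} Consider \eqref{tie} with $c=a_1$ and vary an index $e\in K\setminus\{a,b,c\}$. If $e$ is not between $a$ and $b$, then $k'=k$ by \eqref{once}. If it is, then $k'=k+\eps$ by \eqref{once} and \eqref{move}. So either none or all of these indices lie between $a$ and $b$. This leaves three cases.

Suppose that $k'=k$, $a=a_{s-1}$ and $b=a_s$. Then $c<a$, and varying $a$ shows that $(l-1,k,s)$ is an incidence. Its interval contains $(d,1)$, which is impossible for a component in a gap of the run.

Suppose that $k'=k$, $a=a_0$ and $b=a_2$. Varying $a$ and $b$ gives the incidences $(l,k,1)$ and $(l-1,k,2)$. Their intervals contain $(d,2)$ and $(d,0)$ respectively, so both belong to the run. This is impossible, since $l\ne l-1$.

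Finally, suppose that $k'=k+\eps$, $a=a_0$ and $b=a_q$. By \eqref{move} the index $c$ has the same row in the two terms $X$. Varying $c$ shows that $w^l(a_0,c)-w^{l'}(c,a_q)$ does not depend on $c$. Hence \eqref{tie} also holds with $c=a_3$. But $(d,3)$ already has a tie coming from the run, in which $a$ and $b$ are adjacent. This contradiction proves the theorem.
\end{proof}

\end{document}
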